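# A short proof of the tree property at the double successor of a singular cardinal, with any cofinality and any gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Golshani and Poveda: from a strong cardinal $\kappa$ with a weakly compact cardinal above it, one can force the tree property at $\kappa^{++}$ while making $\kappa$ a singular strong limit with prescribed cofinality and prescribed $2^\kappa$. The proof of the tree property consists of one pressing-down argument and one splitting argument. It lifts no embedding, and it never restricts the singularizing forcing or forms a quotient of it.

## 1. Introduction

For regular $\lambda$, a *$\lambda$-tree* is a tree of height $\lambda$ whose levels have size less than $\lambda$. The *tree property* $\mathrm{TP}(\lambda)$ says that every $\lambda$-tree has a cofinal branch.

**Theorem 1** (Golshani–Poveda [GP]). *Assume $\mathsf{GCH}_{\ge\kappa}$. Let $\kappa$ be strong and $\lambda>\kappa$ weakly compact. Let $\Theta\ge\lambda$ be a cardinal with $\operatorname{cf}\Theta>\kappa$, and let $\delta<\kappa$ be an infinite regular cardinal. Then there is a generic extension in which:*

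1. *$\kappa$ is a strong limit cardinal of cofinality $\delta$;*
2. *outside the interval $((\kappa^+)^V,\lambda)$, all cardinals and all cofinalities above $\kappa$ are preserved, and $\lambda=\kappa^{++}$;*
3. *$2^\kappa=\Theta$;*
4. *$\mathrm{TP}(\kappa^{++})$ holds.*

The words "above $\kappa$" are implicit in [GP], whose forcing singularizes $\kappa$ and the limit points of the Magidor club. Over the prepared ground model, which is where [GP] works, these are also the only cofinalities $\le\kappa$ that we change.

### Previous proofs

Building on Mitchell [Mi], Cummings and Foreman [CF] obtained the case $\delta=\omega$, $\Theta=\lambda$ with $\kappa$ supercompact. Friedman, Honzik and Stejskalová [FHS] treated larger $\Theta$, and Golshani and Mohammadpour [GM] treated uncountable $\delta$. The proof in [GP] restricts the measures to intermediate models, builds commuting projections between the resulting Magidor forcings, and proves a chain condition for the squares of the quotients.

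The simplest earlier argument I know is due to Honzik and Stejskalová [HS, Theorem 3.2 and §3.1.1]. They show that the tree property in Mitchell's model survives every $\kappa^+$-cc forcing from its Cohen submodel. They apply this to Magidor forcing, with $\kappa$ a Laver-indestructible supercompact. Their proof has four steps:

- (i) Cut the forcing down to size $\lambda$.
- (ii) Lift a weakly compact embedding that belongs to its own target model.
- (iii) Show that the resulting quotient is a projection of a product of a $\kappa^+$-cc quotient and a closed term forcing, using Abraham's analysis of Mitchell forcing.
- (iv) Apply a separate branch lemma to each factor.

### What is new

The new ingredient is Lemma 3, a criterion for a union of subforcings $\mathbb R_\alpha$ to force $\mathrm{TP}(\lambda)$. It puts *no bound on the size* of the $\mathbb R_\alpha$. We can therefore place all $\Theta$ Cohen sets and the whole Magidor forcing in $\mathbb R_0$, and let only the collapse vary with $\alpha$. The collapse factors as a plain product, so steps (i)–(iii) disappear and only one branch lemma is needed. Sections 2 and 3 prove the following from textbook facts.

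**Theorem 2.** *Let $\kappa=\kappa^{<\kappa}$ be infinite and let $\lambda>\kappa$ be weakly compact. Let $\mathbb S$ be $\kappa^+$-closed and $\theta$-cc for some $\theta<\lambda$. In $V^{\mathbb S}$, let $\mathbb P$ be any $\kappa^+$-cc forcing of the form $\mathrm{Add}(\kappa,\lambda)*\dot{\mathbb P}'$. Then $V^{\mathbb S*\dot{\mathbb P}}$ contains a forcing $\mathbb C$ such that:*

- *$\mathbb C$ adds no $\kappa$-sequences of ordinals and collapses all cardinals in $((\kappa^+)^V,\lambda)$;*
- *$\mathbb S*\dot{\mathbb P}*\dot{\mathbb C}$ is $\lambda$-cc and forces $\mathrm{TP}(\lambda)$.*

Allowing the factor $\mathbb S$ is also new, and costs nothing in the proof. It matters when $\kappa$ is only strong. Woodin's preparation, as written out in [Ho], raises $2^{\kappa^+}$ to at least $\Theta$, so $\lambda$ does not stay inaccessible.

Section 4 deduces Theorem 1 from Theorem 2 and two classical inputs that [GP] also quotes: Magidor forcing and Woodin's preparation. The appendix verifies the preparation under our exact hypotheses. It involves neither trees nor $\lambda$.

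**Conventions.** A forcing is *$\mu$-closed* if descending sequences of length less than $\mu$ have lower bounds. $\mathrm{Add}(\kappa,\alpha)$ consists of the partial functions $\alpha\times\kappa\to2$ of size less than $\kappa$. We write $T_\xi$ for level $\xi$ of a tree $T$, and $T{\restriction}\alpha$ for its first $\alpha$ levels. If $b$ is a branch, $b(\xi)$ is its node on level $\xi$.

## 2. A criterion for the tree property

**Lemma 3.** *Let $\lambda$ be weakly compact and $\theta<\lambda$. Let $\langle\mathbb R_\alpha:\alpha\le\lambda\rangle$ be an increasing chain of complete subforcings of $\mathbb R=\mathbb R_\lambda$. Suppose that for every inaccessible $\alpha\in(\theta,\lambda]$:*

- (a) *$\mathbb R_\alpha$ is $\alpha$-cc and equals $\bigcup_{\beta<\alpha}\mathbb R_\beta$;*
- (b) *$\mathbb R$ forces that every $\alpha$-tree of $V^{\mathbb R_\alpha}$ with a cofinal branch in $V^{\mathbb R}$ has one in $V^{\mathbb R_\alpha}$.*

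*Then $\mathbb R$ forces $\mathrm{TP}(\lambda)$.*

*Proof.* Let $\dot T$ name a $\lambda$-tree $T$. We may assume that $T_\xi=\{\xi\}\times|T_\xi|$. We work in $V$ until the last paragraph.

**Names for branches.** By the $\lambda$-cc, each $|T_\xi|$ has a ground-model bound below $\lambda$. Each statement "$x\le_T y$" is decided by a maximal antichain contained in some $\mathbb R_\beta$ with $\beta<\lambda$. Closing off under these bounds gives a club in $\lambda$. Let $X$ be the set of its inaccessible members above $\theta$. For $\gamma\in X$, the tree $T{\restriction}\gamma$ has an $\mathbb R_\gamma$-name and is a $\gamma$-tree in $V^{\mathbb R_\gamma}$.

Any node of $T_\gamma$ determines a cofinal branch of $T{\restriction}\gamma$. So by (b) we can fix, for each $\gamma\in X$, an $\mathbb R_\gamma$-name $\dot b_\gamma$ forced to be such a branch.

For $\xi<\gamma$, use (a) to choose $f_\gamma(\xi)<\gamma$ such that $\mathbb R_{f_\gamma(\xi)}$ contains a maximal antichain deciding $\dot b_\gamma(\xi)$. For $\beta<\gamma$ in $X$, let
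$$E(\beta,\gamma)=\{\xi<\beta:\text{some condition forces that }\dot b_\beta\text{ and }\dot b_\gamma\text{ first differ at level }\xi\}.$$
Put $E(\beta,\gamma)=\emptyset$ if $\beta\notin X$. We observe:

> $(*)$ If $\nu\le\beta<\gamma$ are in $X$ and $\nu$ is closed under $f_\beta$ and $f_\gamma$, then $E(\beta,\gamma)\cap\nu$ is bounded in $\nu$.

Indeed, $\dot b_\beta{\restriction}\nu$ and $\dot b_\gamma{\restriction}\nu$ are then equivalent to $\mathbb R_\nu$-names. Since $\mathbb R_\nu$ is $\nu$-cc, their first difference has fewer than $\nu$ possible values.

**Weak compactness.** For $\gamma\in X$, define $t_\gamma:\gamma\to V_\gamma$ by $t_\gamma(\beta)=(f_\gamma(\beta),E(\beta,\gamma))$. Let
$$\Sigma=\{t_\gamma{\restriction}\nu:\nu<\gamma\in X\}.$$
There is $t:\lambda\to V_\lambda$ with $t{\restriction}\nu\in\Sigma$ for all $\nu<\lambda$. Otherwise, the nonexistence of $t$ is a true $\Pi^1_1$ statement about $(V_\lambda,\in,\Sigma)$. By $\Pi^1_1$-indescribability it reflects to $(V_\gamma,\in,\Sigma\cap V_\gamma)$ for some $\gamma\in X$. But there $t_\gamma$ refutes it.

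Write $t(\beta)=(f(\beta),E(\beta))$. For each $\nu<\lambda$, choose $\gamma_\nu\in X$ above $\nu$ with $t_{\gamma_\nu}{\restriction}\nu=t{\restriction}\nu$.

**Pressing down.** Let $Z$ be the set of $\nu\in X$ closed under $f$ and under $\iota\mapsto\gamma_\iota$. It is stationary, because $\lambda$ is Mahlo. If $\nu<\mu$ are in $Z$, then $\nu<\gamma_\nu<\mu<\gamma_\mu$, and so
$$f_{\gamma_\nu}{\restriction}\nu=f_{\gamma_\mu}{\restriction}\nu=f{\restriction}\nu,\qquad E(\gamma_\nu,\gamma_\mu)=E(\gamma_\nu).$$
By $(*)$, $E(\gamma_\nu)\cap\nu$ is bounded in $\nu$ for every $\nu\in Z$. Fodor's lemma gives $\eta<\lambda$ and a stationary $Z'\subseteq Z\setminus(\eta+1)$ such that
$$E(\gamma_\nu,\gamma_\mu)\cap\nu\subseteq\eta\qquad\text{for all }\nu<\mu\text{ in }Z'.\tag{1}$$

Now pass to $V^{\mathbb R}$. Since $\lambda$ is regular and $|T_\eta|<\lambda$, the node $b_{\gamma_\nu}(\eta)$ is the same for all $\nu$ in some unbounded $Z''\subseteq Z'$. Let $\nu<\mu$ be in $Z''$. The branches $b_{\gamma_\nu}$ and $b_{\gamma_\mu}$ agree up to level $\eta$, so by (1) they agree below level $\nu$. Hence $\bigcup_{\nu\in Z''}b_{\gamma_\nu}{\restriction}\nu$ is a cofinal branch of $T$. ∎

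## 3. Proof of Theorem 2

We use Easton's lemma in the following form (see [Cu]).

**Lemma 4** (Easton). *Let $\mathbb P$ be $\kappa^+$-cc and $\mathbb Q$ be $\kappa^+$-closed. Then $\mathbb P$ remains $\kappa^+$-cc in $V^{\mathbb Q}$. In $V^{\mathbb P}$, every intersection of at most $\kappa$ dense open subsets of $\mathbb Q$ includes a dense set from $V$. In particular, $\mathbb Q$ adds no $\kappa$-sequences of ordinals over $V^{\mathbb P}$.*

We recall why the second assertion holds. By closure, it suffices to show that $\{q:{}\Vdash_{\mathbb P}q\in\dot D\}$ is dense whenever $\dot D$ names a dense open set. Below any given condition, build a descending sequence of $q_i\in\mathbb Q$ and an antichain of $p_i\in\mathbb P$ with $p_i\Vdash q_i\in\dot D$. Continue until the antichain is maximal, which happens before stage $\kappa^+$. Then take a lower bound of the $q_i$.

Now assume the hypotheses of Theorem 2. We may take $\theta>\kappa$ regular, so that $\mathbb B=\mathbb S*\dot{\mathbb P}$ is $\theta$-cc. Let $h*G$ be $\mathbb B$-generic. The forcing $\mathrm{Add}(\kappa,\lambda)$ is the same in $V$ and $V[h]$. Let $g$ be the corresponding part of $G$, and let $c_\xi:\kappa\to2$, for $\xi<\lambda$, be its Cohen functions. They are distinct, and their proper initial segments lie in $V$.

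### The collapse

We use a form of Mitchell's forcing [Mi]: a Lévy collapse whose values are Cohen names.

Work in $V$. For $0<\beta<\lambda$, let $N_\beta$ be a set of representatives, modulo forced equality, of the $\mathrm{Add}(\kappa,\beta)$-names for ordinals below $\beta$. Then $|N_\beta|\le(|\beta|+\kappa)^\kappa$. Let $\mathbb Q$ be the set of functions $q$ such that
$$\operatorname{dom}q\subseteq(\lambda\setminus\{0\})\times\kappa^+,\qquad|q|\le\kappa,\qquad q(\beta,i)\in N_\beta,$$
ordered by reverse inclusion. Let $\mathbb Q_\alpha$ consist of the conditions using only coordinates $\beta<\alpha$, and $\mathbb Q^\alpha$ of those using only coordinates $\beta\ge\alpha$. These forcings are $\kappa^+$-closed in $V$, and in any extension with no new $\kappa$-sequences.

In $V[h][G]$, let $q^g$ be the function obtained by evaluating the values of $q$ by $g$. Put
$$\mathbb C=\{q^g:q\in\mathbb Q\},$$
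again ordered by reverse inclusion. Define $\mathbb C_\alpha$ and $\mathbb C^\alpha$ likewise. Then $\mathbb C\cong\mathbb C_\alpha\times\mathbb C^\alpha$.

The map $q\mapsto q^g$ is a projection. Indeed, if $r^g\supseteq q^g$, then $q\cup r{\restriction}(\operatorname{dom}r\setminus\operatorname{dom}q)$ extends $q$ and evaluates to $r^g$. So we may assume that our $\mathbb C$-generic filter $K$ is induced by a filter $H$ that is $\mathbb Q$-generic over $V[h][G]$. Write $K_\alpha=K\cap\mathbb C_\alpha$ and $H_\alpha=H\cap\mathbb Q_\alpha$.

By Lemma 4 applied in $V[h]$, forcing with $\mathbb Q$ over $V[h][G]$ adds no $\kappa$-sequences of ordinals. Hence neither does $\mathbb C$. By density, $i\mapsto(\bigcup K)(\beta,i)$ maps $(\kappa^+)^V$ onto $\beta$ whenever $0<\beta<\lambda$. This proves the first assertion of Theorem 2. For the second, we check the hypotheses of Lemma 3.

### Hypothesis (a)

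Let $\mathbb R_\alpha$ be $\mathbb B*\dot{\mathbb C}_\alpha$, presented as the set $\mathbb B\times\mathbb Q_\alpha$ with the preorder
$$(p',r)\le(p,q)\iff p'\le p\ \text{ and }\ p'\Vdash r^{\dot g}\supseteq q^{\dot g}.$$
Since $\mathbb C\cong\mathbb C_\alpha\times\mathbb C^\alpha$, these form a chain of complete subforcings of $\mathbb R_\lambda$.

Let $\alpha\in(\theta,\lambda]$ be inaccessible. Conditions in $\mathbb Q$ have size at most $\kappa$, so $\mathbb R_\alpha=\bigcup_{\beta<\alpha}\mathbb R_\beta$. Suppose we are given $\alpha$ many conditions $(p_i,q_i)$ in $\mathbb R_\alpha$. By the $\Delta$-system lemma and the bound on $|N_\beta|$, there are $\alpha$ many indices for which the $q_i$ are pairwise compatible functions. Two of the corresponding $p_i$ are compatible. So $\mathbb R_\alpha$ is $\alpha$-cc.

### Hypothesis (b)

We adapt Silver's splitting argument. Its combination with a chain condition goes back to Jensen–Schlechta [JS] and Unger [Un].

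Let $\alpha\in(\theta,\lambda)$ be inaccessible; the case $\alpha=\lambda$ is trivial. Let $T$ be an $\alpha$-tree in $W=V[h][G][K_\alpha]$ with no cofinal branch in $W$. Suppose toward a contradiction that $q_\emptyset\in\mathbb Q^\alpha$ and that, over $W$, the condition $q_\emptyset^g\in\mathbb C^\alpha$ forces $\dot b$ to be a cofinal branch of $T$.

Say that a pair $(q,r)$ of extensions of $q_\emptyset$ in $\mathbb Q^\alpha$ *splits at $\zeta$* if $q^g$ and $r^g$ force different values of $\dot b(\zeta)$. The set $D\in W$ of pairs that split somewhere is open. It is also dense. Given $(q,r)$, the condition $q^g$ leaves some $\dot b(\zeta)$ undecided, since otherwise it would define a cofinal branch in $W$. Extend $r$ to decide this value, and extend $q$ to decide it differently.

In $V[h][H_\alpha]$, the forcing $\mathbb P$ is $\kappa^+$-cc and $\mathbb Q^\alpha$ is $\kappa^+$-closed. Moreover, $G$ is generic over this model and $D\in V[h][H_\alpha][G]$. By Lemma 4, $D$ includes a dense set $D'\in V[h][H_\alpha]$.

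Working in $V[h][H_\alpha]$, recursively build $\langle q_s:s\in2^{<\kappa}\rangle$. Take unions at limits, and choose
$$(q_{s^\frown0},q_{s^\frown1})\in D'\quad\text{below}\quad(q_s,q_s).$$
This system consists of $\kappa$ elements of $V$, and $V[h][H_\alpha]$ has no new $\kappa$-sequences. *So the system belongs to $V$.*

We can therefore follow a Cohen function through the system using a single condition. For $\xi<\alpha$, define $r_\xi\in\mathbb Q^\alpha$ with domain $\bigcup_s\operatorname{dom}q_s$ by letting $r_\xi(\beta,i)\in N_\beta$ be the name for

> the value of $q_s(\beta,i)$, where $s$ is the shortest initial segment of $\dot c_\xi$ with $(\beta,i)\in\operatorname{dom}q_s$; or $0$, if there is no such $s$.

This is an $\mathrm{Add}(\kappa,\beta)$-name because $\xi<\alpha\le\beta$. By construction, $r_\xi^g\supseteq q_s^g$ for every proper initial segment $s$ of $c_\xi$.

Return to $W$, where $\alpha$ is regular. For each $s$, choose a level $\zeta_s$ at which $(q_{s^\frown0},q_{s^\frown1})$ splits. Fix $\eta<\alpha$ above these $\kappa$ many levels. For each $\xi<\alpha$, extend $r_\xi^g$ to force $\dot b(\eta)=x_\xi$ for some $x_\xi\in T_\eta$.

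Let $\xi\ne\xi'$, and let $s$ be the longest common initial segment of $c_\xi$ and $c_{\xi'}$. Then $x_\xi$ and $x_{\xi'}$ have different predecessors on level $\zeta_s$. So $|T_\eta|\ge\alpha$ in $W$, a contradiction.

Thus (b) holds, and Lemma 3 completes the proof of Theorem 2. ∎

## 4. Proof of Theorem 1

Recall that $\kappa$ is *$(\kappa+2)$-strong* if it is the critical point of an elementary embedding $j:V\to M$ with $V_{\kappa+2}\subseteq M$. Such a cardinal carries Mitchell-increasing sequences of normal measures of every length less than $\kappa$.

**Fact 5** (Prikry, Magidor [Ma]; see [Gi]). *Let $\kappa$ be $(\kappa+2)$-strong and let $\delta<\kappa$ be infinite and regular. There is a $\kappa^+$-cc forcing $\mathbb M$ of size $2^\kappa$ that preserves all cardinals and makes $\kappa$ a strong limit of cofinality $\delta$. The only regular cardinals it singularizes are $\kappa$ and the limit points of its generic club.*

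**Proposition 6** (Woodin's preparation). *Let $\kappa$ be strong, $2^\kappa=\kappa^+$, and $\Theta=\Theta^\kappa>\kappa$. There is a cardinal-preserving extension $V_0$, by a $\kappa^+$-cc forcing of size at most $\kappa^+$, with the following property. In $V_0$ there is a $\kappa^+$-closed, $\kappa^{++}$-cc forcing $\mathbb S$ such that $\mathbb S\times\mathrm{Add}(\kappa,\Theta)$ forces $\kappa$ to be $(\kappa+2)$-strong.*

In [GP, §3] the preparation is quoted in a stronger form, with $\mathbb S$ trivial. A reader who accepts that quotation can skip the appendix, where Proposition 6 is proved.

*Proof of Theorem 1.* The hypotheses give $\Theta^\kappa=\Theta$. Pass to $V_0$. There $\kappa$ is inaccessible, $\Theta^\kappa=\Theta$, and $\lambda$ is weakly compact by the Lévy–Solovay theorem.

Force with $\mathbb S$, and then with the $\kappa^+$-cc forcing $\mathbb P=\mathrm{Add}(\kappa,\Theta)*\dot{\mathbb M}$, where $\mathbb M$ is given by Fact 5. So far all cardinals, and all cofinalities above $\kappa$, are preserved, and (1) holds. The Cohen functions give $2^\kappa\ge\Theta$, and counting nice names gives $2^\kappa\le\Theta^\kappa=\Theta$.

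Since $\Theta\ge\lambda$, Theorem 2 applies over $V_0$. Force with $\mathbb C$. This adds no $\kappa$-sequences, so it preserves (1), the power set of $\kappa$, and all cardinals and cofinalities up to $\kappa^+$. The $\lambda$-cc preserves cardinals and cofinalities from $\lambda$ on, and the cardinals in between are collapsed. This gives (2) and (3). Theorem 2 gives (4). ∎

## Appendix. Proof of Proposition 6

Steps 2 and 3 below are Woodin's argument (see [Cu] and [Ho]), with a reduced power in place of his ultrapower. Step 1 is needed only to preserve all cardinals below $\kappa$ with no assumption on cardinal arithmetic there. Under $\mathsf{GCH}$ it can be omitted.

Call $(j,f)$ *suitable* if $j:V\to M$ has critical point $\kappa$, $\mathcal P(\Theta)\subseteq M$, $f:\kappa\to\kappa$, and $j(f)(\kappa)=\Theta$. Suitable pairs exist because a strong cardinal has a Laver function [GS]. This is a function $\ell:\kappa\to V_\kappa$ such that, for every set $x$ and ordinal $\rho$, some $j:V\to M$ with critical point $\kappa$ satisfies $V_\rho\subseteq M$ and $j(\ell)(\kappa)=x$.

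Given a suitable pair, put $Y=H(\Theta^+)$. Then $Y\in M$ and $Y\subseteq j(V_\kappa)$. By passing to the ultrapower by the derived extender, we may always assume
$$M=\{j(F)(a):F\text{ is a function on }V_\kappa,\ a\in Y\}.\tag{2}$$
Then $M$ is closed under $\kappa$-sequences, since $Y$ is. Representation (2) persists when $j$ is lifted to a generic extension, with $F$ ranging over functions on $(V_\kappa)^V$ in that extension.

### Step 1. Arranging $2^\alpha=\alpha^+$ on a club in $\kappa$

Define $u(0)=\kappa$ and $u(\beta)=\{B\subseteq V_\kappa:u{\restriction}\beta\in j(B)\}$ for $0<\beta<\kappa^{++}$. For $w=u{\restriction}\beta$ with $\beta\ge2$, let $\mathcal F_w$ be the intersection of the measures in $w$. These filters decrease as $\beta$ grows, and $2^\kappa=\kappa^+$. So we can fix $\beta$ with $\mathcal F_w\subseteq u(\beta)$ (a weak repeat point). That is, $w\in j(B)$ for all $B\in\mathcal F_w$.

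We use the following standard facts about the Radin forcing $\mathrm{Rad}_w$ ([Ra], [Gi, §5.1]).

- Its conditions have the form $s^\frown(w,B)$ with $s\in V_\kappa$ and $B\in\mathcal F_w$.
- It has size $2^\kappa$, is $\kappa^+$-cc, preserves cardinals, and has the Prikry property.
- Below a condition containing a measure sequence $v$ on $\alpha<\kappa$, it is the product of a cone in $\mathrm{Rad}_v$ and an upper part. The upper part adds no further subsets of $\alpha$.

The set $B_0$ of measure sequences $v\in V_\kappa$ with $2^{v(0)}=v(0)^+$ belongs to $\mathcal F_w$. Let $\mathbb D$ be $\mathrm{Rad}_w$ below $(w,B_0)$, and let $\Gamma$ be $\mathbb D$-generic. By factoring and counting names, $V[\Gamma]$ satisfies $2^\alpha=\alpha^+$ at every limit point $\alpha$ of the Radin club. It also satisfies $2^\kappa=\kappa^+$ and $\Theta^\kappa=\Theta$. We show that it still has a suitable pair.

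For $B\in\mathcal F_w$, put $q_B=(j(w),\{v\in j(B):v(0)>\kappa\})$. If $p=s^\frown(w,B)\in\mathbb D$, then $p^\frown q_B\le j(p)$, because $w\in j(B)$. Below $(w,B_0)^\frown q_{B_0}$, the forcing $j(\mathbb D)$ factors as $\mathbb D\times\mathbb D'$.

Work in $M$. By the Prikry property, the direct extensions of $q_{B_0}$ generate a $j(\kappa)$-complete ultrafilter $U$ on the Boolean completion of $\mathbb D'$. The quotient of the Boolean-valued universe by $U$ (the Boolean ultrapower; see [HaS]) is well-founded, by countable completeness. By Łoś's theorem, its transitive collapse has the form $N[J]\subseteq M$, where:

- $k:M\to N$, given by $k(x)=[\check x]_U$, is elementary;
- $J$ is $k(\mathbb D')$-generic over $N$, and contains $k(q_B)$ for every $B\subseteq B_0$ in $\mathcal F_w$.

By $j(\kappa)$-completeness, $k$ fixes every element of $V_{j(\kappa)}^M$. In particular, $Y\subseteq N$.

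The filter $\Gamma$ is generic over $N[J]\subseteq V$. So $\Gamma\times J$ generates an $N$-generic filter on $k(j(\mathbb D))$, and this filter contains $k(j(p))$ for every $p\in\Gamma$. Hence $k\circ j$ lifts to $V[\Gamma]$. Every subset of $\Theta$ in $V[\Gamma]$ has a name in $Y$, and $k(j(f))(\kappa)=\Theta$. Thus the lifted embedding and $f$ form a suitable pair. Rename $V[\Gamma]$ as $V$.

### Step 2. The iteration

Fix a suitable pair $(j,f)$ satisfying (2). Fix a club $C\subseteq\kappa$ of cardinals $\alpha$ that are closed under $f$ and satisfy $2^\alpha=\alpha^+$.

For inaccessible $\alpha$, let $\mathbb S(\alpha,\vartheta)$ consist of all functions $s:\alpha\to\mathrm{Add}(\alpha,\vartheta)$. Put $s'\le s$ if $s'(i)\supseteq s(i)$ for all sufficiently large $i<\alpha$.

This forcing is $\alpha^+$-closed. Given a descending sequence $\langle s_\nu:\nu<\tau\rangle$ with $\tau\le\alpha$, choose $i_\nu\in[\nu,\alpha)$ such that $s_\nu(i)\supseteq s_\iota(i)$ whenever $\iota<\nu$ and $i\ge i_\nu$. Then $s(i)=\bigcup\{s_\nu(i):i_\nu\le i\}$ defines a lower bound. If $2^\alpha=\alpha^+$, the forcing is also $\alpha^{++}$-cc, by the $\Delta$-system lemma. In that case $\mathrm{Add}(\alpha,\vartheta)\times\mathbb S(\alpha,\vartheta)$ preserves cofinalities.

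Let $\mathbb L$ be the Easton-support iteration of length $\kappa$ that forces with
$$\mathrm{Add}(\alpha,f(\alpha))\times\mathbb S(\alpha,f(\alpha))$$
at each Mahlo $\alpha\in C$, and is trivial elsewhere. It has size $\kappa$ and is $\kappa$-cc.

To see that $\mathbb L$ preserves cofinalities, let $\tau<\mu$ be regular. Let $\alpha$ be the supremum of the nontrivial stages $\le\tau$. If $\alpha$ is regular, then $|\mathbb L_\alpha|\le\alpha\le\tau$. If $\alpha$ is singular, then $\alpha\in C$ and $|\mathbb L_\alpha|\le2^\alpha=\alpha^+\le\tau$. So $\mu$ stays regular after $\mathbb L_\alpha$, and also after stage $\alpha$. The later stages add no $\tau$-sequences. Hence $\mu$ does not acquire cofinality $\tau$.

Let $G$ be $\mathbb L$-generic and put $V_0=V[G]$. In $V_0$, let $\mathbb A=\mathrm{Add}(\kappa,\Theta)$ and $\mathbb S=\mathbb S(\kappa,\Theta)$.

### Step 3. Lifting $j$

Let $g\times h$ be $\mathbb A\times\mathbb S$-generic over $V_0$, and work in $V^*=V[G][g][h]$. Stage $\kappa$ of $j(\mathbb L)$ is $\mathbb A\times\mathbb S$. The model $M^*=M[G][g][h]$ is closed under $\kappa$-sequences in $V^*$, since $\mathbb L*\dot{\mathbb A}$ is $\kappa^+$-cc and $h$ adds no further $\kappa$-sequences.

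The forcing has size $\Theta$, so every subset of $\Theta$ in $V^*$ has a name in $Y$. As $2^\kappa=\Theta$ in $V^*$, it follows that $V^*_{\kappa+2}\subseteq M^*$. It therefore suffices to lift $j$, inside $V^*$, to an embedding of $V^*$ whose target includes $M^*$.

**Through $G$.** Each dense open subset of $j(\mathbb L)$ in $M$ is $j(F)(a)$, where $a\in Y$ and $F$ is one of the $\kappa^+$ functions in $V$ from $V_\kappa$ to the dense open subsets of $\mathbb L$. The first nontrivial stage of $j(\mathbb L)$ above $\kappa$ is an $M$-inaccessible above $\Theta$, hence above $|Y|^M$.

So for each $F$, the closure of the tail of $j(\mathbb L)$ in $M^*$ lets us meet the dense sets induced by all $j(F)(a)$, $a\in Y$, in a single step. Treat the functions $F$ in $\kappa^+$ successive steps, using the closure of $M^*$ at limits. This extends $G*(g\times h)$ to an $M$-generic filter $G'\subseteq j(\mathbb L)$. Thus $j$ lifts to $V[G]\to M[G']$, and $M[G']$ is closed under $\kappa$-sequences in $V^*$.

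**Through $g$.** The conditions $j(s)(\kappa)$, for $s\in h$, generate a filter on $j(\mathbb A)$. We claim it is generic over $M[G']$. Write a given dense open set as $j(F)(a)$, where all values of $F$ are dense open in $\mathbb A$. Since $\mathbb A$ is $\kappa$-closed, the set
$$D_i=\bigcap\{F(x):x\in H(f(i)^+)^V\}$$
is dense for each $i<\kappa$. By genericity, some $s\in h$ has $s(i)\in D_i$ for all $i$. Then $j(s)(\kappa)\in j(F)(a)$, proving the claim.

Let $\varphi$ be the union of this filter. Alter it to $\varphi'$ by setting $\varphi'(j(z))=(\bigcup g)(z)$ for all $z\in\Theta\times\kappa$. The domain of any condition in $j(\mathbb A)$ contains at most $\kappa$ points of the form $j(z)$. Indeed, if the condition is $j(F)(a)$ with $F$ taking values in $\mathbb A$, then each such $z$ lies in $\bigcup_x\operatorname{dom}F(x)$.

To see that $\varphi'$ is still generic, fix a dense open $D\subseteq j(\mathbb A)$ in $M[G']$. By the closure of $M[G']$, it suffices to show there that densely many conditions remain in $D$ under every alteration at $\le\kappa$ places. Given $p_0$, build a continuous descending sequence $\langle p_\nu:\nu\le\kappa^+\rangle$ such that every alteration of $p_{\nu+1}$ within $\operatorname{dom}p_\nu$ lies in $D$. This is possible because there are fewer than $j(\kappa)$ such alterations to treat and $j(\mathbb A)$ is $j(\kappa)$-closed. Any $\kappa$ points of $\operatorname{dom}p_{\kappa^+}$ lie in a single $\operatorname{dom}p_\nu$ with $\nu<\kappa^+$, so $p_{\kappa^+}$ is as required.

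Thus $\varphi'$ gives a generic filter $g'\supseteq j''g$, and $j$ lifts to $V[G][g]\to M[G'][g']$.

**Through $h$.** Each dense open subset of $j(\mathbb S)$ in $M[G'][g']$ is $j(F)(a)$, where all values of $F\in V[G][g]$ are dense open in $\mathbb S$. By Lemma 4, $\bigcap_xF(x)$ is dense, so it contains some $s\in h$. Then $j(s)\in j(F)(a)$. Hence $j''h$ generates a generic filter, and $j$ lifts to $V^*$.

Therefore $\kappa$ is $(\kappa+2)$-strong in $V^*$. ∎
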